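\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\SH}{\mathcal{S}_\mathrm{Ham}(\Delta)}
\newcommand{\PH}{\mathcal{P}_\mathrm{Ham}(\Delta)}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}

\begin{document}
\title[The chamber decomposition of a Hamiltonian action]{On the chamber decomposition of a Hamiltonian action of a compact Lie group}
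\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mol showed that the chambers of the momentum polytope of a Hamiltonian torus action form a polyhedral complex, whose open faces are the strata of a canonical stratification along which the momentum map is equivariantly locally trivial. We prove this for every compact connected Lie group, a case that he left open, and we obtain versions for non-compact and for quasi-Hamiltonian spaces. We then ask whether the complex is regular, that is, cut out by a convex piecewise affine function. We show that it is for every compact K\"ahler manifold, where we also describe its faces by means of Borel orbit closures, and that it is not for a certain Hamiltonian action of a two-torus on a compact symplectic manifold of dimension eight.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G$ be a compact connected Lie group, with maximal torus $T$ and closed Weyl chamber $\ft^*_+\subset\ft^*=(\fg^*)^T$. By the convexity theorem of Atiyah, Guillemin--Sternberg and Kirwan \cite{At82,GS82,Ki84b}, a compact connected Hamiltonian $G$-space $\mu:(S,\omega)\to\fg^*$ determines a convex polytope $\Delta:=\mu(S)\cap\ft^*_+$. The way in which the fibers of $\mu$ change over $\Delta$ is governed by the isotropy Lie algebras $\fg_p$. For $x\in\Delta$, write $\tau_x$ for the open face of $\ft^*_+$ through $x$, so that $\Span\tau_x=(\fg^*)^{G_x}$, and put
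\begin{equation}\label{eq:D}
E_p:=\{\alpha\in\Span\tau_x\mid \alpha|_{\fg_p}=0\}\quad\text{for }p\in\mu^{-1}(x),\qquad
D_x:=\bigcap_{p\in\mu^{-1}(x)}E_p .
\end{equation}

\begin{theorem}[{Mol \cite[Theorem 1]{Mol25}}]\label{thm:Mol}
If $\mu$ is proper as a map onto its image, then $\Delta$ has a unique stratification $\SH$ by connected affine submanifolds whose tangent space at each point $x$ is $D_x$. Over the $G$-saturation of each stratum, $\mu$ is an equivariantly locally trivial fibration.
\end{theorem}

For a torus the shape of these strata is understood. The open ones are the components of the set of relative regular values. Liu \cite{Liu26} proved the folklore statement that these are convex, and Mol \cite{Mol26} proved that the faces of their closures form a polyhedral complex whose open faces are the strata of $\SH$. The corresponding description for non-abelian groups is raised as an open problem in the introduction of \cite{Mol25}. Our first theorem provides it.

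To state it, let $\tau$ be the open face of $\ft^*_+$ that contains the relative interior of $\Delta$. Then $\mu^{-1}(\tau)$ is a symplectic submanifold, the principal cross-section of \cite{LMTW98}. We call $x\in\Delta\cap\tau$ a \textbf{relative regular value} if it is a regular value of $\mu|_{\mu^{-1}(\tau)}$, viewed as a map into the affine hull of $\Delta$. For a torus this is the notion used in \cite{Mol26}. If some isotropy group is finite, it singles out the regular values attained by $\mu$ in the open Weyl chamber. The \textbf{chambers} are the closures in $\Delta$ of the components of the set of relative regular values.

\begin{theorem}\label{thm:main}
Let $G$ be any compact connected Lie group and $\mu:(S,\omega)\to\fg^*$ a compact connected Hamiltonian $G$-space. The chambers are convex polytopes, their faces form a polyhedral complex $\PH$ with support $\Delta$, and the strata of $\SH$ are the relative interiors of these faces.
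\end{theorem}

Over $\tau$ one can apply the results of \cite{Mol26} to the principal cross-section. The difficulty lies on the remaining faces of $\ft^*_+$, where the local models are non-abelian. The theorem says that the chambers stay polyhedral up to those faces, and that the strata there, which are defined by non-abelian isotropy data, can be read off from the chambers. For instance, by Theorem \ref{thm:Mol} the reduced spaces do not change topologically along an open face of a chamber, even when that face lies in a wall of $\ft^*_+$.

It is natural to ask whether more can be said about the complex. Recall that a polyhedral subdivision of a polytope is \textbf{regular} (or coherent) if its maximal cells are the maximal domains on which some convex function is affine. The next two theorems show that the answer differs between the K\"ahler and the symplectic category. In the first, $B\subset G_\C$ is the Borel subgroup attached to $\ft^*_+$ as in Section \ref{sec:kahler}, and
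\[
P(p):=\mu\big(\overline{B\cdot p}\big)\cap\ft^*_+,\qquad p\in S.
\]

\begin{theorem}\label{thm:kahler}
In the setting of Theorem \ref{thm:main}, suppose that $S$ is K\"ahler and that $G$ acts by biholomorphisms.
\begin{itemize}
\item[(a)] The subdivision $\PH$ is regular.
\item[(b)] The member of $\PH$ with $x$ in its relative interior is the intersection of $\overline{\tau}_x$ with all the sets $P(p)$ that contain $x$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:example}
There is a compact connected Hamiltonian $\Tt^2$-space of dimension eight for which $\PH$ is not regular.
\end{theorem}

No integrality of $\omega$ is assumed in Theorem \ref{thm:kahler}. Part (b) is the non-abelian counterpart of \cite[Proposition 1.4]{Mol26}. The sets $P(p)$ were shown to be convex polytopes by Guillemin and Sjamaar \cite{GSj06} for integral $\omega$; see also \cite{PR25}. Part (a) has algebraic precedents for torus actions, in the fiber fans of \cite{CM07} and the polyhedral divisors of \cite{AH06}.

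Theorem \ref{thm:main} is a symplectic analogue of the fan structure in the variation of GIT quotients \cite{DH98,Re00,Th96}, and its proof draws on several earlier ideas. We follow \cite{Mol26} in reducing it to the statement that $\SH$ is locally modelled on fans. Following Sjamaar \cite{Sj98}, we use affine varieties as local models. We trade the group action on such a variety for a torus action on a singular one, using the implosion of Guillemin, Jeffrey and Sjamaar \cite{GJS02}. To the latter we apply the GIT fan of Berchtold and Hausen \cite{BH06}, which takes the place of the GKZ fan in \cite{Mol26}. The main point is to show that this fan, suitably localized, computes the spaces $D_x$ at all real points $x$, including those on the walls of $\ft^*_+$.\\

\textbf{\underline{Outline of the paper:}} Section \ref{sec:strat} puts the local-to-global theorem of \cite{Mol26} in the form that we need. In Section \ref{sec:affine} we construct the fans for affine varieties. In Section \ref{sec:main} we prove Theorem \ref{thm:general}, a version of Theorem \ref{thm:main} without compactness, and deduce its quasi-Hamiltonian analogue. Theorems \ref{thm:kahler} and \ref{thm:example} are proved in Sections \ref{sec:kahler} and \ref{sec:example}.

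\section{Affine stratifications and fields of subspaces}\label{sec:strat}
Let $\Delta$ be a convex subset of a finite-dimensional Euclidean space $V$. A \textbf{fan} $\F$ in $V$ is a finite polyhedral complex of polyhedral cones, which may contain lines. We write $|\F|$ for its support and $\mathring\sigma$ for the relative interior of a convex set $\sigma$. A \textbf{stratification} is a locally finite partition into connected submanifolds that satisfies the frontier condition.

A subset of $V$ is locally polyhedral if its germ at each of its points is that of a polyhedral cone with apex at that point. Such a set is stratified by its open faces. As in \cite{Mol26}, a \textbf{locally polyhedral chamber decomposition} of $\Delta$ is a locally finite cover by locally polyhedral subsets that contains the closure in $\Delta$ of each open face of each member, and in which two members that meet do so in the closure of a common open face. For compact $\Delta$ this is a polyhedral complex of convex polytopes with support $\Delta$.

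\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{Mol26}}]\label{thm:loctoglob}
Let $\mathcal S$ be a stratification of $\Delta$. Suppose that for each $x_0\in\Delta$ there are a fan $\F$ and an open ball $U$ centered at $x_0$ such that the components of the sets $\Sigma\cap U$, $\Sigma\in\mathcal S$, are the sets $(x_0+\mathring\sigma)\cap U$, $\sigma\in\F$. Then the strata are convex, their closures in $\Delta$ form a locally polyhedral chamber decomposition, and $\mathcal S$ consists of the open faces of its members.
\end{theorem}

We will apply this through the following proposition, which does not require a stratification to be given in advance.

\begin{proposition}\label{prop:field}
Let $(D_x)_{x\in\Delta}$ be linear subspaces of $V$. Suppose that for each $x_0\in\Delta$ there are a fan $\F$ and an open ball $U$ centered at $x_0$ such that
\begin{equation}\label{eq:field}
\Delta\cap U=(x_0+|\F|)\cap U,\qquad D_x=\Span\sigma\ \text{ for }\sigma\in\F,\ x\in(x_0+\mathring\sigma)\cap U.
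\end{equation}
Then $\Delta$ has a unique partition into connected affine submanifolds with tangent spaces $D_x$, and this is a stratification to which Theorem \ref{thm:loctoglob} applies.
\end{proposition}

\begin{proof}
For an affine subspace $A\subset V$ put $\Delta_A:=\{x\in\Delta\mid x+D_x=A\}$. Given $x_0$, call the sets $(x_0+\mathring\sigma)\cap U$ pieces. By \eqref{eq:field}, $\Delta_A\cap U$ is the disjoint union of the pieces with affine hull $A$, each of which is connected and open in $A$. So the components $\Sigma$ of the sets $\Delta_A$ form a locally finite partition with the required tangent spaces, and the components of the sets $\Sigma\cap U$ are the pieces. Any partition as in the statement divides each $\Delta_A$ into connected open subsets, and hence equals this one.

The piece through $x_0$ comes from the minimal cone of $\F$. It lies in the closure of every other piece and has smaller dimension. Therefore $\Sigma'\cap\overline\Sigma$ is open, as well as closed, in $\Sigma'$ for any two members $\Sigma,\Sigma'$. This gives the frontier condition.
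\end{proof}

\section{The fans of an affine variety}\label{sec:affine}
Let $L$ be a compact connected Lie group with maximal torus $T$ and Weyl chamber $\ft^*_+$, and let $E$ be a unitary representation of $L$. We normalize its quadratic momentum map so that it sends a vector $v$ of weight $\alpha$ to $|v|^2\alpha$. Let $X\subset E$ be an irreducible closed $L_\C$-stable subvariety, $\mu:X\to\fl^*$ the restriction of the momentum map, and $\pi:X\to X\sslash L_\C$ the affine quotient. For $q\in X$ with $\mu(q)\in\ft^*_+$, define $E_q$ by \eqref{eq:D}. Neighbourhoods are taken in the classical topology. The aim of this section is the following.

\begin{proposition}\label{prop:affine}
For every $o\in X\sslash L_\C$ there is a rational fan $\F_o$, with support $\mu(X)\cap\ft^*_+$, that has the following property. If $\Omega$ is a sufficiently small neighbourhood of $o$, $\sigma\in\F_o$ and $\lambda\in\mathring\sigma$, then $\mu^{-1}(\lambda)\cap\pi^{-1}(\Omega)$ is non-empty and
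\[
\bigcap_{q\in\mu^{-1}(\lambda)\cap\pi^{-1}(\Omega)}E_q=\Span\sigma .
\]
\end{proposition}

\subsection{Background on the GIT fan and the Kempf--Ness theorem}
Let $W$ be an irreducible affine $T_\C$-variety. The \textbf{orbit cone} $C(w)\subset\ft^*$ of $w\in W$ is generated by those weights $\alpha$ for which some regular function with $f(t\,\cdot)=t^\alpha f$ is non-zero at $w$. It suffices to let $f$ run through a set of generators of $\C[W]$ consisting of weight vectors. So there are finitely many orbit cones, each occurs on a constructible set, and $\Span C(w)$ is the annihilator of the isotropy Lie algebra $\ft_w$.

\begin{theorem}[{\cite[Theorem 2.11 and Lemma 2.12]{BH06}}]\label{thm:BH}
There is a rational fan, the GIT fan of $W$, whose support is the union of the orbit cones and whose relatively open cone through a point $\lambda$ is the intersection of all the sets $\mathring C(w)$ that contain $\lambda$.
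\end{theorem}

In \cite{BH06} the point $\lambda$ is rational. The real case follows, since each real $\lambda$ lies in exactly the same sets $\mathring C(w)$ as some rational point. Note that the span of the cone through $\lambda$ is the intersection of the spaces $\Span C(w)$ with $\lambda\in\mathring C(w)$.

Next, let $K$ be a compact connected group acting unitarily on a vector space, with quadratic momentum map $\Phi$. For $\xi\in\fk$ we write $e^\xi:=\exp(\xi/4\pi i)\in K_\C$. The function $t\mapsto|e^{t\xi}v|^2$ has derivative $\langle\Phi(v),\xi\rangle$ at $0$, and it is strictly convex unless $\xi\cdot v=0$. If $Z$ is a closed $K_\C$-stable subvariety, the Kempf--Ness theorem \cite{KN79} says that each fiber of $Z\to Z\sslash K_\C$ meets $\Phi^{-1}(0)$ in a single $K$-orbit. This orbit consists of the points of least norm in the fiber and lies in the unique closed $K_\C$-orbit of the fiber, and its points $z$ satisfy $(K_\C)_z=(K_z)_\C$.

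Let $f_i$ be homogeneous generators, of degrees $d_i>0$, of the algebra of $K$-invariant polynomials. By the above, the origin is the only common zero of $\Phi$ and the $f_i$. Homogeneity then gives
\begin{equation}\label{eq:compare}
|v|^2\asymp|\Phi(v)|+\sum_i|f_i(v)|^{2/d_i},
\end{equation}
where $\asymp$ means that each side is at most a constant times the other. In particular, the map $Z\to\fk^*\times Z\sslash K_\C$ is proper.

\subsection{From the group to its maximal torus}
Passing to a finite cover of $L$ does not affect Proposition \ref{prop:affine}. So we assume that $L=K\times T_0$ and $T=T_K\times T_0$, with $K$ simply connected and $T_0$ a torus. Let $\varpi_j$ be the fundamental weights of $K$. Let $F_j$ be the irreducible unitary representation with lowest weight $-\varpi_j$, and $u_j\in F_j$ a unit vector of that weight. Put $F:=\bigoplus_jF_j$ and $F_0:=\bigoplus_j\C u_j$. Since $F_0$ is stable under a Borel subgroup, $K\cdot F_0=K_\C\cdot F_0$ is an irreducible closed subvariety of $F$. This is the model for the universal imploded cross-section in \cite{GJS02}.

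Let $K$ act diagonally on $E\oplus F$. Let $T$ act as well, with $T_0$ acting on $E$ only, and with $T_K$ acting trivially on $E$ and by the character $\varpi_j$ on $F_j$. The two actions commute. Write $\Phi_K$ and $\Phi_T$ for their momentum maps, and put
\[
Z:=X\times(K\cdot F_0),\qquad Z_0:=Z\cap\Phi_K^{-1}(0),\qquad W:=Z\sslash K_\C .
\]
Then $W$ is an irreducible affine $T_\C$-variety, and $\pi$ induces a surjective $T_\C$-invariant morphism $\rho:W\to X\sslash L_\C$. As $Z_0/K\to W$ is bijective, $\Phi_T|_{Z_0}$ descends to a map $\nu:W\to\ft^*$. The next two lemmas relate $\nu$ to the spaces $E_q$ and to the orbit cones.

\begin{lemma}\label{lem:implode}
The map $\nu$ takes values in $\ft^*_+$. For each $\lambda\in\ft^*_+$ there is a surjection $q\mapsto w_q$ from $\mu^{-1}(\lambda)$ onto $\nu^{-1}(\lambda)$ such that $\rho(w_q)=\pi(q)$ and $\Span C(w_q)=E_q$.
\end{lemma}

\begin{proof}
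Each point of $Z$ is $K$-conjugate to a point $(q,\sum_js_ju_j)$ with $s_j\geq0$. At such a point
\[
\Phi_K=\mu(q)|_{\fk}-\sum_js_j^2\varpi_j,\qquad \Phi_T=\mu(q)|_{\ft_0}+\sum_js_j^2\varpi_j .
\]
Write $\lambda\in\ft^*$ as $\lambda|_{\ft_0}+\sum_j\lambda_j\varpi_j$. The equations $\Phi_K=0$ and $\Phi_T=\lambda$ hold exactly if $s_j^2=\lambda_j$ for all $j$ and $\mu(q)=\lambda$. So if $w_q$ denotes the image of $z_q:=(q,\sum_j\sqrt{\lambda_j}\,u_j)$, then only the last assertion remains to be proved.

By the Kempf--Ness theorem, $\ft_{w_q}$ is the projection to $\ft$ of the isotropy Lie algebra of $z_q$ in $\fk\oplus\ft_K\oplus\ft_0$. A triple $(\kappa,\eta,\zeta)$ fixes $z_q$ if and only if $\kappa+\zeta\in\fl_q$ and
\[
\kappa\cdot u_j+2\pi i\langle\varpi_j,\eta\rangle u_j=0\quad\text{whenever }\lambda_j>0.
\]
The first condition implies that $\kappa$ fixes $\lambda$. For $\lambda_j>0$ it then fixes $\varpi_j$ and the line $\C u_j$, and $\kappa\cdot u_j=-2\pi i\langle\varpi_j,\kappa\rangle u_j$. Since $\Span\tau_\lambda=\ft_0^*\oplus\Span\{\varpi_j\mid\lambda_j>0\}$, we find that $\ft_{w_q}$ consists of those elements of $\ft$ that agree, as linear functions on $\Span\tau_\lambda$, with some element of $\fl_q$. The annihilator of this space in $\ft^*$ is $E_q$.
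\end{proof}

\begin{lemma}\label{lem:orbit}
For each $w\in W$ it holds that $\nu(T_\C\cdot w)=\mathring C(w)$.
\end{lemma}

\begin{proof}
Choose the generators $f_i$ of $\C[E\oplus F]^K$ in \eqref{eq:compare} to have $T$-weights $\alpha_i$, and put $I:=\{i\mid f_i(w)\neq0\}$. Then $C(w)$ is generated by the $\alpha_i$ with $i\in I$. For $\xi\in\ft$, let $\varphi(\xi)$ be the squared norm of the points of $Z_0$ over $e^\xi w$. This function is invariant under translation by $\ft_w=C(w)^\perp$, and \eqref{eq:compare} gives
\begin{equation}\label{eq:phi}
\varphi(\xi)\asymp\sum_{i\in I}\exp\big(\langle\alpha_i,\xi\rangle/d_i\big).
\end{equation}
Let $z\in Z_0$ lie over $w$. The $K_\C$-orbit of $e^\xi z$ is closed, so by the polar decomposition $\varphi(\xi)=|e^{(\eta,\xi)}z|^2$ for some $\eta\in\fk$. Convexity along the one-parameter group of $(\eta,\xi)\in\fk\oplus\ft$ yields
\begin{equation}\label{eq:support}
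\varphi(\xi)\geq\varphi(0)+\langle\nu(w),\xi\rangle,\quad\text{with equality only if }\xi\in\ft_w.
\end{equation}
The same inequality at the other points of $T_\C\cdot w$ shows that $\varphi$ has a supporting affine function everywhere. So $\varphi$ is convex, and in particular continuous.

Applying \eqref{eq:support} to $\xi\in\ft_w$ shows that $\nu(w)\in\Span C(w)$. If $\nu(w)\notin\mathring C(w)$, there is therefore a $\xi\notin\ft_w$ with $\langle\alpha_i,\xi\rangle\leq0\leq\langle\nu(w),\xi\rangle$ for all $i\in I$. By \eqref{eq:phi}, the convex function $t\mapsto\varphi(t\xi)-t\langle\nu(w),\xi\rangle$ is bounded above for $t\geq0$, and hence non-increasing. This contradicts \eqref{eq:support}. As orbit cones are constant along orbits, we get $\nu(T_\C\cdot w)\subset\mathring C(w)$.

Conversely, let $\lambda\in\mathring C(w)$ and write $\lambda=\sum_{i\in I}s_i\alpha_i/d_i$ with all $s_i>0$. By \eqref{eq:phi} there is a $c>0$ such that
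\[
\varphi(\xi)-\langle\lambda,\xi\rangle\geq\sum_{i\in I}\big(c\exp(t_i)-s_it_i\big),\qquad t_i:=\langle\alpha_i,\xi\rangle/d_i .
\]
So $\varphi-\lambda$ descends to a function on $\ft/\ft_w$ that is proper and bounded below, and it has a minimum at some $\xi_0$. Let $z'\in Z_0$ lie over $e^{\xi_0}w$. For all $\xi\in\ft$,
\[
|e^\xi z'|^2-\langle\lambda,\xi\rangle\geq\varphi(\xi_0+\xi)-\langle\lambda,\xi\rangle\geq\varphi(\xi_0)=|z'|^2 .
\]
Differentiating at $\xi=0$ gives $\Phi_T(z')=\lambda$, that is, $\nu(e^{\xi_0}w)=\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
For an orbit cone $C$ of $W$, the set $R_C:=\rho(\{w\mid C(w)=C\})$ is constructible, so its Zariski closure and its classical closure agree. Let $\mathcal C_o$ be the set of those $C$ with $o\in\overline{R_C}$. Choose a regular function $f$ on $X\sslash L_\C$ with $f(o)\neq0$ that vanishes on $R_C$ for all $C\notin\mathcal C_o$. For every neighbourhood $\Omega\subset\{f\neq0\}$ of $o$, the orbit cones that occur on $\rho^{-1}(\Omega)$ are exactly the members of $\mathcal C_o$. In particular, these are the orbit cones of the irreducible affine $T_\C$-variety $W':=\{f\circ\rho\neq0\}$, since inverting an invariant function does not change orbit cones.

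Let $\F_o$ be the GIT fan of $W'$. By irreducibility, the orbit cone of a generic point of $W$ contains all others. So $|\F_o|$ is the union of all orbit cones of $W$, which equals $\nu(W)$ by Lemma \ref{lem:orbit} and the fact that faces of orbit cones are orbit cones \cite[Corollary 2.4]{BH06}. By Lemma \ref{lem:implode} it thus equals $\mu(X)\cap\ft^*_+$. Since $\rho$ is $T_\C$-invariant, the two lemmas also show that for $\lambda\in\ft^*_+$
\[
\{E_q\mid q\in\mu^{-1}(\lambda)\cap\pi^{-1}(\Omega)\}=\{\Span C\mid C\in\mathcal C_o,\ \lambda\in\mathring C\}.
\]
The proposition now follows from Theorem \ref{thm:BH}.
\end{proof}

\section{The chamber decomposition of the momentum map image}\label{sec:main}
Let $G$ be compact and connected, and $\mu:(S,\omega)\to\fg^*$ a Hamiltonian $G$-space. Write $\mu_+(p)$ for the point where $G\cdot\mu(p)$ meets $\ft^*_+$, so that $\Delta=\mu_+(S)$. Whenever $\Delta$ is convex, the definitions in the introduction make sense. We prove the following.

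\begin{theorem}\label{thm:general}
Suppose that $\mu_+:S\to\Delta$ is proper, that the fibers of $\mu$ are connected and that $\Delta$ is convex. Then the strata of $\SH$ are convex, their closures in $\Delta$ form a locally polyhedral chamber decomposition $\PH$, and the maximal members of $\PH$ are the chambers. The strata of $\SH$ are the open faces of the chambers.
\end{theorem}

The hypotheses hold if $S$ is connected and $\mu$ is proper \cite{LMTW98,Sj98}, so Theorem \ref{thm:main} is a special case. For a torus they hold if $S$ is connected and $\mu$ is proper as a map into a convex set \cite{BK10}, so \cite[Theorems 3.1 and 3.2]{Mol26} are special cases too.

\subsection{Background on cross-sections}\label{sec:cross}
We recall the cross-section theorem \cite{GS84,LMTW98}. Let $x_0\in\ft^*_+$. The group $L:=G_{x_0}$ is connected and contains $T$. Let $N$ be a sufficiently small invariant open ball around $x_0$ in $\fl^*\subset\fg^*$, and put $Y:=\mu^{-1}(N)$. Then:
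\begin{itemize}
\item[(i)] $Y$ is a Hamiltonian $L$-space with momentum map $\mu-x_0$, and $G\times_LY\to S$ is an open embedding;
\item[(ii)] $G_q=L_q$ and $G_{\mu(q)}=L_{\mu(q)-x_0}$ for all $q\in Y$;
\item[(iii)] in $N$, the set $\ft^*_+$ agrees with the translate by $x_0$ of a Weyl chamber of $L$.
\end{itemize}
In particular, the spaces $E_q$ are the same for $S$ and for $Y$.

\subsection{The isotropy fans and proof of the main theorem}
\begin{definition}\label{def:isofan}
Let $p\in S$ with $x_0:=\mu(p)\in\ft^*_+$. A fan $\F$ in $\ft^*$ is an \textbf{isotropy fan at $p$} if there are arbitrarily small invariant open neighbourhoods $O$ of $G\cdot p$ such that, for some open ball $U$ centered at $x_0$,
\[
\mu_+(O)\cap U=(x_0+|\F|)\cap U\quad\text{and}\quad\bigcap_{q\in O\cap\mu^{-1}(x)}E_q=\Span\sigma
\]
for all $\sigma\in\F$ and $x\in(x_0+\mathring\sigma)\cap U$.
\end{definition}

Two isotropy fans at $p$ have the same support, because each neighbourhood for one contains a neighbourhood for the other. The support is the local momentum cone of \cite{Sj98}.

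\begin{proposition}\label{prop:isofan}
In any Hamiltonian $G$-space there is an isotropy fan at each $p\in\mu^{-1}(x_0)$, for each $x_0\in\ft^*_+$. Its support is locally constant as a function of $p\in\mu^{-1}(x_0)$.
\end{proposition}

\begin{proof}
By (i)--(iii) we may replace $G$ by $L$ and $S$ by $Y$, and so assume that $x_0=0$. Let $H:=L_p$ and let $V$ be the symplectic normal representation at $p$, made unitary by an invariant compatible complex structure. Choose a real orthogonal representation of $L$ containing a vector $v$ with isotropy group $H$, and let $E'$ be its complexification. Choose also a unitary representation $E''$ of $L$ that contains $V$ as an $H$-subrepresentation. The momentum map of $E'$ vanishes on real vectors, so $L_\C\cdot v$ is closed and isomorphic to $L_\C/H_\C$. Hence
\[
X:=L_\C\cdot(\{v\}\times V)\cong L_\C\times_{H_\C}V
\]
is a smooth irreducible closed subvariety of $E'\oplus E''$. The point $(v,0)\in X$ has momentum $0$, isotropy group $H$ and symplectic normal representation $V$. By the Marle--Guillemin--Sternberg theorem \cite{GS84,Mar85}, these data determine a Hamiltonian $L$-space near an orbit. So we may assume that $S=X$.

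Let $p'$ be any point of $\mu^{-1}(0)\subset X$. The map $(\mu,\pi):X\to\fl^*\times X\sslash L_\C$ is proper and its fiber through $p'$ is $L\cdot p'$. So the sets $\{|\mu|<\varepsilon\}\cap\pi^{-1}(\Omega)$, with $\Omega$ an open neighbourhood of $\pi(p')$, form a neighbourhood basis of $L\cdot p'$. By Proposition \ref{prop:affine}, $\F_{\pi(p')}$ is an isotropy fan at $p'$. Its support $\mu(X)\cap\ft^*_+$ does not depend on $p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $x_0\in\Delta$. By compactness, $\mu_+^{-1}(x_0)$ is covered by finitely many open sets $O_1,\dots,O_n$ as in Definition \ref{def:isofan}, belonging to isotropy fans $\F_1,\dots,\F_n$ at points of $\mu^{-1}(x_0)$. Since $\mu^{-1}(x_0)$ is connected, these fans have the same support by Proposition \ref{prop:isofan}. This is then also the support of their common refinement
\[
\F:=\{\sigma_1\cap\dots\cap\sigma_n\mid\sigma_i\in\F_i\}.
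\]
By properness there is a ball $U$ centered at $x_0$ that is contained in the balls belonging to the $O_i$ and satisfies $\mu_+^{-1}(U)\subset\bigcup_iO_i$. It follows that $\Delta\cap U=(x_0+|\F|)\cap U$. Given $x\in\Delta\cap U$, let $\sigma_i\in\F_i$ be such that $x-x_0\in\mathring\sigma_i$. The relatively open cone of $\F$ through $x-x_0$ is $\mathring\sigma=\bigcap_i\mathring\sigma_i$, and
\[
D_x=\bigcap_{i=1}^n\ \bigcap_{q\in O_i\cap\mu^{-1}(x)}E_q=\bigcap_{i=1}^n\Span\sigma_i=\Span\sigma .
\]
So \eqref{eq:field} holds, and Proposition \ref{prop:field} shows that Theorem \ref{thm:loctoglob} applies to $\SH$.

Let $A$ be the affine hull of $\Delta$. The union of the strata that are open in $A$ is dense in $\Delta$, so their closures are the maximal members of $\PH$. It remains to see that this union is the set of relative regular values. Both sets lie in $\tau$. For $x_0\in\Delta\cap\tau$ and $N$ small we have $\Delta\cap N\subset\tau$, and $L=G_{x_0}$ fixes $\tau$ pointwise. So $\mu(Y)\subset\tau$, and $Y$ is an open subset of $\mu^{-1}(\tau)$. At $p\in\mu^{-1}(x_0)$, the image of the derivative of $\mu|_Y$ is the annihilator of $\fg_p$ in $\fl^*$. This image lies in $\Span\tau$ and hence equals $E_p$. Thus $x_0$ is a relative regular value if and only if $x_0+D_{x_0}=A$, which means that its stratum is open in $A$.
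\end{proof}

\subsection{Group-valued momentum maps}
Let $G$ now be compact, connected and simply connected, with an invariant positive definite inner product on $\fg$ and a closed Weyl alcove $\mathfrak A\subset\ft$. Let $\mu:S\to G$ be a compact connected quasi-Hamiltonian $G$-space \cite{AMM98}, and put $\Delta:=\{x\in\mathfrak A\mid\exp x\in\mu(S)\}$. For $x\in\Delta$ the analogue of \eqref{eq:D} is
\[
D_x:=\bigcap_{p\in\mu^{-1}(\exp x)}\fg^{G_{\exp x}}\cap\fg_p^\perp\ \subset\ft .
\]

\begin{theorem}\label{thm:qham}
There is a unique polyhedral complex with support $\Delta$ such that, for each $x\in\Delta$, the member with $x$ in its relative interior has affine hull $x+D_x$.
\end{theorem}

\begin{proof}
By \cite[Theorem 7.2]{AMM98}, $\Delta$ is a convex polytope and the fibers of $\mu$ are connected. For $x_0\in\mathfrak A$ the group $L:=G_{\exp x_0}$ is connected, and $\mathfrak A-x_0$ agrees near $0$ with a Weyl chamber of $L$. Let $N$ be a small ball around $0$ in $\fl$. The centralizer of $\exp(x_0)\exp(\lambda)$ is $L_\lambda$ for $\lambda\in N$. By \cite[Proposition 7.1 and Remark 3.2]{AMM98}, $Y:=\mu^{-1}(\exp(x_0)\exp N)$ is a Hamiltonian $L$-space with momentum map $\log(\exp(-x_0)\mu)$, and $G\times_LY$ is open in $S$. So the analogues of (i)--(iii) hold. These were the only properties of $\mu$ used in Proposition \ref{prop:isofan}. The first paragraph of the proof of Theorem \ref{thm:general} therefore gives \eqref{eq:field}, and we conclude by Proposition \ref{prop:field} and Theorem \ref{thm:loctoglob}.
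\end{proof}

\section{Regularity and Borel orbit closures in K\"ahler manifolds}\label{sec:kahler}
In this section we prove Theorem \ref{thm:kahler}. To a generic point $p\in S$ we attach a convex function $h_p$ on $\Delta$. It is affine on each chamber up to an error that is bounded independently of $p$, while its bend across a given wall can be made arbitrarily large. Throughout, we identify $\fg^*$ with $\fg$ by an invariant inner product.

\subsection{Background on the Kempf--Ness function}
Let $\Phi:M\to\fg^*$ be a compact connected K\"ahler Hamiltonian $G$-space. We scale the metric by the constant factor for which $t\mapsto e^{t\xi}$ acts as the gradient flow of $\langle\Phi,\xi\rangle$. The Kempf--Ness function is the smooth function $\Psi:M\times G_\C\to\R$ that vanishes on $M\times G$ and satisfies
\begin{equation}\label{eq:KN}
\Psi(z,g'g)=\Psi(z,g)+\Psi(gz,g'),\qquad\tfrac{d}{dt}\Psi(z,e^{t\xi})=\langle\Phi(e^{t\xi}z),\xi\rangle .
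\end{equation}
The function $\Psi(z,\cdot)$ descends to a geodesically convex function on the Hadamard manifold $G\backslash G_\C$. Its negative gradient line through the identity lifts to a path $g_t$ for which $z_t:=g_tz$ is a negative gradient line of $f:=\frac12|\Phi|^2$, and $\frac{d}{dt}\Psi(z,g_t)=-2f(z_t)$. For these facts see \cite{GRS21}. A point $z$ is \textbf{semistable} if $\overline{G_\C\cdot z}$ meets $\Phi^{-1}(0)$. The set of semistable points is open, and it is dense when non-empty \cite{Ki84a}. We include a proof of the following standard lemma.

\begin{lemma}\label{lem:KN}
The function $m(z):=-\inf_g\Psi(z,g)$ is finite exactly on the set of semistable points, and it is locally bounded there.
\end{lemma}

\begin{proof}
A convex function $\psi$ on a Hadamard manifold tends to its infimum along each negative gradient line $\gamma_t$, since $\frac{d}{dt}\frac12\operatorname{dist}(\gamma_t,\gamma)^2\leq\psi(\gamma)-\psi(\gamma_t)$ for every point $\gamma$. Hence $m(z)=2\int_0^\infty f(z_t)\,dt$. If this is finite, then $f(z_t)\to0$ and $z$ is semistable.

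By the \L ojasiewicz inequality for $f$ (see \cite{Le05}), there are $\varepsilon,c>0$ and $0<\theta<1$ such that $|\nabla f|\geq cf^\theta$ on $\{f<\varepsilon\}$. On this open set we obtain $m\leq2c^{-2}\int_0^\varepsilon s^{1-2\theta}\,ds<\infty$. Every semistable point is moved into this set by some $g\in G_\C$, and $m(z)=m(gz)-\Psi(z,g)$ for all $z$.
\end{proof}

\subsection{The convex functions of Borel orbits}
Let $S$ be as in Theorem \ref{thm:kahler}. For $\lambda\in\ft^*_+$, let $\mathcal O_\lambda$ be the coadjoint orbit through $-\lambda$, with its invariant K\"ahler structure. Let $B\supset T_\C$ be the Borel subgroup that fixes $-\lambda\in\mathcal O_\lambda$ for all $\lambda\in\ft^*_+$. Let $a:B\to\ft$ be the homomorphism that is trivial on $T$ and on $[B,B]$, and sends $e^\xi$ to $\xi$ for $\xi\in\ft$. By \eqref{eq:KN}, the Kempf--Ness function of $\mathcal O_\lambda$ at $-\lambda$ restricts on $B$ to the homomorphism $-\langle\lambda,a\rangle$. Since $G_\C=GB$, the function $m$ of $S\times\mathcal O_\lambda$ takes at $(p,-\lambda)$ the value
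\[
h_p(\lambda):=\sup_{b\in B}\big(\langle\lambda,a(b)\rangle-\Psi(p,b)\big)\in[0,\infty],
\]
where $\Psi$ is the Kempf--Ness function of $S$. For the same reason, $(p,-\lambda)$ is semistable if and only if $\inf_b|\mu(bp)-\lambda|=0$, that is, $\lambda\in P(p)$. This gives the following properties.
\begin{itemize}
\item[(H1)] $h_p(\lambda)$ is convex in $\lambda$ and lower semicontinuous in $p$. For $b\in B$, $h_{bp}$ is the sum of $h_p$ and an affine function.
\item[(H2)] $P(p)=\{\lambda\in\ft^*_+\mid h_p(\lambda)<\infty\}$. In particular, the compact set $P(p)$ is convex.
\item[(H3)] For $\lambda\in\Delta$, the set $\{p\mid\lambda\in P(p)\}$ is open and dense in $S$, and $p\mapsto h_p(\lambda)$ is locally bounded on it.
\end{itemize}
For the density in (H3) we used that the semistable set of $S\times\mathcal O_\lambda$ is $G$-invariant and that $G$ is transitive on $\mathcal O_\lambda$. Applying (H3) to the vertices of $\Delta$ shows that $S^\circ:=\{p\mid P(p)=\Delta\}$ is dense in $S$.

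\begin{lemma}\label{lem:P}
Let $q\in S$ with $x:=\mu(q)\in\ft^*_+$. Then $P(q)\cap\tau_x$ is contained in $x+E_q$ and is a neighbourhood of $x$ in that affine space. Moreover, every $P(p)$ is a union of strata of $\SH$.
\end{lemma}

\begin{proof}
Let $\lambda\in\tau_x$. Each $\xi\in\fg_q\subset\fg_x=\fg_\lambda$ fixes $(q,-\lambda)$, so the Kempf--Ness function of this point has value $t\langle x-\lambda,\xi\rangle$ at $e^{t\xi}$. If $\lambda\in P(q)$ this is bounded below, and so $\lambda-x\in E_q$.

Now let $\lambda\in\tau_x\cap(x+E_q)$. Identify $\mathcal O_\lambda$ with $\mathcal O_x$ as a $G_\C$-manifold, and write $\Phi_\lambda$ for the resulting momentum map on $S\times\mathcal O_x$. Let $H$ be the identity component of $G_q$, and put $\fm:=\fg^H\cap\fg_q^\perp$. For $\eta\in\fm$ the point $z(\eta):=e^\eta(q,-x)$ is fixed by $H$. Therefore $\Phi_\lambda(z(\eta))$ is fixed by $H$, and its pairing with $\xi\in\fg_q$ is independent of $\eta$, so equal to $\langle x-\lambda,\xi\rangle=0$. Thus $\eta\mapsto\Phi_\lambda(z(\eta))$ maps $\fm$ to $\fm$. For $\lambda=x$ this map vanishes at $0$. Its derivative there is positive definite, because its quadratic form is the squared length of the vector generated by $\eta$ at $(q,-x)$. By the implicit function theorem the map has a zero for all $\lambda$ near $x$, and then $\lambda\in P(q)$.

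Finally, if $x\in P(p)$, there is a $q\in\overline{B\cdot p}$ with $\mu(q)=x$. Then $P(q)\subset P(p)$ and $D_x\subset E_q$. So $P(p)$ meets each stratum in an open and closed subset.
\end{proof}

By Theorem \ref{thm:main} and this lemma, the sets $P(p)$ are convex polytopes and are finite in number. For $x\in\Delta$, the polytope
\[
Q_x:=\overline\tau_x\cap\bigcap_{q\in\mu^{-1}(x)}P(q)=\overline\tau_x\cap\bigcap_{\{p\,\mid\,x\in P(p)\}}P(p)
\]
contains the stratum through $x$. We can now state the two estimates on which the proof rests. For a function $h$ we write $\delta_{y,v}(h):=h(y+v)+h(y-v)-2h(y)$.

\begin{lemma}\label{lem:estimates}\
\begin{itemize}
\item[(a)] For each $x\in\Delta$ there is a constant $c$ such that, for all $p\in S^\circ$, the function $h_p|_{Q_x}$ differs from an affine function by at most $c$.
\item[(b)] If $y\in\Delta$, $v\notin D_y$ and $y\pm v\in\Delta\cap\tau_y$, then $\sup_{p\in S^\circ}\delta_{y,v}(h_p)=\infty$.
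\end{itemize}
\end{lemma}

\begin{proof}
By (H3) and compactness of $\mu^{-1}(x)$, there are a neighbourhood $O$ of $\mu^{-1}(x)$ and a constant $c$ such that $h_q\leq c$ at the vertices of $Q_x$ for all $q\in O$. By convexity, $0\leq h_q\leq c$ on $Q_x$. For $p\in S^\circ$ the orbit $B\cdot p$ meets $O$, so (a) follows from (H1).

For (b), choose $q\in\mu^{-1}(y)$ with $v\notin E_q$. By Lemma \ref{lem:P}, $h_q(y\pm v)=\infty$. Let $p_n\in S^\circ$ converge to $q$. Then $h_{p_n}(y\pm v)\to\infty$ by lower semicontinuity, while $h_{p_n}(y)$ stays bounded by (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
We start with (b). Let $\Sigma$ be the stratum through $x$. The convex set $Q_x\subset\overline\tau_x$ meets $\tau_x$, so $\mathring Q_x\subset\tau_x$. By Lemma \ref{lem:P} it follows that $Q_x\subset x+D_x$. Hence $\Sigma$ is an open subset of $\mathring Q_x$. If it were a proper subset, some $y\in\mathring Q_x$ would lie in a proper face of $\overline\Sigma$, so that $D_y\subsetneq D_x$. For small $v\in D_x\setminus D_y$ the two parts of Lemma \ref{lem:estimates} would then contradict each other. So $\overline\Sigma=Q_x$.

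For (a), let $\mathcal A$ be the space of continuous functions on $\Delta$ that are affine on each chamber. Let $\mathcal V$ be the set of vertices of $\PH$, and $\mathcal V_C$ that of a chamber $C$. Because chambers meet in common faces, restriction to $\mathcal V$ identifies $\mathcal A$ with the kernel of the linear map
\[
\R^{\mathcal V}\to\bigoplus_C\R^{\mathcal V_C}/\{\text{affine functions}\}.
\]
Each chamber is of the form $Q_x$. So, by Lemma \ref{lem:estimates}(a), the images of the vectors $h_p|_{\mathcal V}$ with $p\in S^\circ$ form a bounded set, and these vectors lie within bounded distance of $\mathcal A$. Using the same lemma once more on each chamber, we find a constant $c'$ and functions $g_p\in\mathcal A$ such that
\[
|h_p-g_p|\leq c'\ \text{ on }\Delta,\qquad\text{for all }p\in S^\circ.
\]

Number the common facets of pairs of chambers from $1$ to $k$. For the $i$-th one, choose $y$ in its relative interior and $v$ such that $y\pm v$ lie in the interiors of the two adjacent chambers, and put $\delta_i:=\delta_{y,v}$. The three points lie in $\mathring\Delta\subset\tau$, and $v\notin D_y$. Convexity of $h_p$ gives $\delta_i(g_p)\geq-4c'$ for all $i$ and $p$. By Lemma \ref{lem:estimates}(b) there are $p_i\in S^\circ$ with $\delta_i(g_{p_i})>4kc'$. So $g:=\sum_ig_{p_i}\in\mathcal A$ satisfies $\delta_i(g)>0$ for all $i$. Along a generic line segment in $\Delta$, the slope of $g$ therefore increases strictly at each passage from one chamber to the next. It follows that $g$ is convex and that the chambers are the maximal domains on which it is affine.
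\end{proof}

\section{A chamber decomposition that is not regular}\label{sec:example}
In this section we prove Theorem \ref{thm:example}, by realizing the subdivision of the parallelogram $\Pi:=\{(x,y)\mid|x-y|\leq2,\ |y|\leq4\}$ depicted below.
\begin{center}
\begin{tikzpicture}[scale=0.75]
\filldraw[blue!15!white] (-6,-4)--(-2,-4)--(6,4)--(2,4)--cycle;
\draw[very thick] (-6,-4)--(-2,-4)--(6,4)--(2,4)--cycle;
\draw[very thick] (-1,-3)--(0,-1)--(0,1)--(1,3);
\draw[very thick] (-3,-1)--(-1,0)--(1,0)--(3,1);
\draw[very thick] (0,-1)--(5,4);
\draw[very thick] (-1,0)--(3,4);
\filldraw (0,-1) circle (2.5pt);
\filldraw (0,1) circle (2.5pt);
\filldraw (1,0) circle (2.5pt);
\filldraw (-1,0) circle (2.5pt);
\node at (-2.5,-2.5) {$C_0$};
\node at (2,2) {$C_1$};
\node at (0.75,-0.75) {\scriptsize $C_2$};
\node at (4,2.5) {\scriptsize $C_3$};
\end{tikzpicture}
\end{center}
Its interior walls are cut out by the set $\Gamma$ that consists of the segment from $(0,-1)$ to $(0,1)$, the three rays
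\[
(0,-1)+\R_{\geq0}(1,1),\qquad(0,-1)+\R_{\geq0}(-1,-2),\qquad(1,0)+\R_{\geq0}(2,1),
\]
and the mirror images of these four sets under $(x,y)\mapsto(y,x)$. We write $u:=x-y$.

\begin{lemma}\label{lem:nonregular}
This subdivision of $\Pi$ is not regular.
\end{lemma}

\begin{proof}
Suppose that a convex function $h$ has the eight cells as maximal domains on which it is affine. We may assume that $h=0$ on $C_0$. By continuity there are constants $\alpha,\beta$ such that $h=\alpha x$ on the triangle with vertices $(0,0)$, $(0,-1)$, $(1,0)$, and $h=\beta y$ on its mirror image. Continuity across the other walls then forces, in turn,
\[
h|_{C_1}=\alpha x+\beta y,\qquad h|_{C_2}=\alpha(x+u-1),\qquad h|_{C_3}=\alpha(x+u-1)+\beta(y-u+1).
\]
The third expression minus the first is $(\alpha-\beta)(u-1)$. This must be positive on the interior of $C_3$, where $u>1$, so $\alpha>\beta$. The mirror image of this argument gives $\beta>\alpha$, a contradiction.
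\end{proof}

We construct the manifold by symplectic cutting \cite{Le95}. Recall that, given commuting functions that generate circle actions near their zero sets, one keeps the region where all of them are non-negative and collapses each circle along the corresponding zero set. The result is a symplectic manifold if, at each point, the torus generated by the functions that vanish there acts freely. The use of an eigenvalue as cutting function comes from Woodward's construction \cite{Wo98} of non-K\"ahler examples like that of Tolman \cite{To98}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Consider the symplectic vector space of complex $2\times2$ matrices $A$. Let $c_1,c_2$ be the squared norms of the columns, $r$ the squared norm of the first row, and $\ell$ the smaller eigenvalue of $A^*A$. Note that $\ell\leq c_1,c_2$. Put $R:=100$ and
\[
x:=R-c_1,\qquad y:=R-c_2,\qquad M:=\{A\mid|x|<10,\ |y|<10\}.
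\]
Then $(x,y)$ is a momentum map for a free $\Tt^2$-action on $M$ that rotates the columns, and $u=c_2-c_1$. The function $r$ generates the rotation of the first row. Where $u\neq0$ the eigenvalues of $A^*A$ are distinct. There $\ell$ is smooth and generates the circle action $A\mapsto A(1+(t-1)\mathrm{pr}_A)$, with $\mathrm{pr}_A$ the orthogonal projection onto the $\ell$-eigenline \cite{GS83}. All these actions commute. We will cut $M$ along
\[
a:=R-r,\qquad e':=(c_1-\ell)+1-u,\qquad e'':=(c_2-\ell)+1+u .
\]
We have $e'>0$ where $u<1$ and $e''>0$ where $u>-1$. So each of these functions is smooth near its zero set, and the last two cuts take place in disjoint regions. Call the resulting $\Tt^2$-space $M'$. We claim that it is smooth and that its critical values are the points of $\Gamma$ with $|x|,|y|<10$.

\emph{The region $u>0$.} Here $(c_1,c_2,r,\ell)$ generates a $\Tt^4$-action on a connected open subset of $M$. The action is effective, as one sees on a diagonal matrix, an antidiagonal matrix and a matrix of rank one. Its momentum map is proper as a map into the convex open set $\{u>0,\ |x|<10,\ |y|<10\}\subset\R^4$. By the singular value decomposition, the image is given by the inequalities
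\[
\ell\geq0,\qquad e:=c_1-\ell\geq0,\qquad b:=r-\ell\geq0,\qquad d:=c_1+c_2-r-\ell\geq0 .
\]
So this region is a symplectic toric manifold. Its fibers are orbits, and its isotropy groups are the subtori spanned by the normals to the facets \cite{De88,KL15}. Cutting adds the inequalities $a\geq0$ and $e'\geq0$. We have
\[
a+b=R-\ell,\qquad b+d=2e+u,\qquad u=1+e-e' .
\]
Both $(a,b,e,e')$ and $(a,d,e,e')$ are integral affine coordinate systems on $\R^4$, and
\begin{align}
(x,y)&=(0,-1)+a\,(1,1)+b\,(1,1)+e\,(-1,-2)+e'\,(0,1)\label{eq:chart1}\\
&=(1,0)+a\,(1,1)+d\,(-1,-1)+e\,(2,1)+e'\,(-1,0).\label{eq:chart2}
\end{align}

At a point with $\ell=0$ we have $d,e,e'>0$, and at most one of $a,b$ vanishes. As $(x,y,\ell,a)$ and $(x,y,\ell,b)$ are integral affine coordinate systems, $M'$ is smooth there and $\Tt^2$ acts freely.

Now consider a point with $\ell>0$. Since $b+d>0$, those of $a,b,d,e,e'$ that vanish all belong to one of the two coordinate systems in \eqref{eq:chart1} and \eqref{eq:chart2}. So $M'$ is smooth there too. The isotropy group in $\Tt^2$ is the common kernel of the weights that multiply the non-vanishing coordinates of that system. In each system, any two non-parallel weights form a basis of $\Z^2$. So the action is free unless these weights are all parallel. From \eqref{eq:chart1} we obtain as critical values the rays from $(0,-1)$ in the directions $(1,1)$, $(-1,-2)$ and $(0,1)$. From \eqref{eq:chart2} we obtain the rays from $(1,0)$ in the directions $(2,1)$ and $(-1,0)$. The remaining case $e=e'=0$ in \eqref{eq:chart2} has $u=1$ and $x=a+b\geq0$, and gives nothing new. Within $\{u>0\}$ these five rays make up $\Gamma$.

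\emph{The region $u\leq0$.} Interchanging the columns reduces the case $u<0$ to the previous one. Near $u=0$ only the cut along $a$ is made, and its circle acts freely on $\{r=R\}$. A point with non-trivial isotropy group in $\Tt^2$ comes from a matrix with $r=R$ on which a non-trivial rotation of the first row agrees with a rotation of the columns. Each column then has exactly one non-zero entry. Both rows are non-zero, because $c_1+c_2>R$. So $r=c_1$ or $r=c_2$, which for $u=0$ means that $(x,y)=(0,0)$. The origin is a critical value, attained at a diagonal matrix. This proves the claim.

\emph{The last cut.} The corners of $\Pi$ do not lie on $\Gamma$. The edges $u=\pm2$ have direction $(1,1)$ and are crossed by rays of direction $\pm(1,2)$ and $\pm(2,1)$. The edge $y=4$ has direction $(1,0)$ and is crossed by rays of direction $(1,1)$. The edge $y=-4$ misses $\Gamma$. At each crossing the two directions form a basis of $\Z^2$, and the isotropy groups over the crossing are trivial or equal to the kernel of the weight that directs the ray. So cutting $M'$ along the four edges of $\Pi$ yields a compact Hamiltonian $\Tt^2$-space $S$.

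The parts of $S$ with $u>0$ and with $u<0$ are toric with convex momentum images and orbits as fibers, so they are connected, and their union is dense. The matrices with vanishing first row give a connected subset of $S$ that maps onto $\Pi$. So $S$ is connected and has momentum polytope $\Pi$. Its regular values in $\Pi$ are the points of $\mathring\Pi\setminus\Gamma$, and the theorem follows from Lemma \ref{lem:nonregular}.
\end{proof}

By Theorem \ref{thm:kahler}, no K\"ahler Hamiltonian $\Tt^2$-space has this chamber decomposition.

\end{document}
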